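\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\ra{\rightarrow}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cZ{\mathcal{Z}}
\def\Hilb{\mathrm{Hilb}}
\def\ch{\mathrm{ch}}

\begin{document}

\title[Symplectic manifolds from curves]{Symplectic manifolds from curves on Fano fourfolds of degree ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iliev and Manivel obtained double EPW sextics from the Hilbert scheme of conics on a general Fano fourfold $Z$ of degree ten. For every smooth $Z$, we determine which irreducible symplectic manifolds are obtained when conics are replaced by smooth curves of arbitrary degree and genus. They are exactly those whose symplectic form is induced by an algebraic correspondence with $Z$. In particular, all the symplectic manifolds of Perry, Pertusi and Zhao attached to $Z$ come from Hilbert schemes of smooth curves.
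\end{abstract}

\maketitle

\section{Introduction}

Prime Fano fourfolds of degree ten and index two, now called Gushel--Mukai fourfolds, share with cubic fourfolds the property that $h^{3,1}=1$. If $Z$ is such a fourfold, a generator of $H^{3,1}(Z)$ gives a holomorphic two-form on the base of every family of curves in $Z$. Iliev and Manivel \cite{IM} studied this form for conics. They proved that for $Z$ general, the Hilbert scheme of conics is smooth and is essentially a $\PP^1$-fibration over one of O'Grady's double EPW sextics \cite{OG}, and that the two-form is the pull-back of the symplectic form. Lines and twisted cubics on cubic fourfolds behave in a similar way \cite{BD,LLSS}.

This theorem has since been extended in two directions. Debarre and Kuznetsov \cite{DK2} described the conics on smooth fourfolds $Z$ that need not be general. Feyzbakhsh, Guo, Liu and Zhang \cite{FGLZ2} proved that for $Z$ general, the maximal rationally connected (MRC) quotient of the Hilbert scheme of twisted cubics is a symplectic sixfold, the double EPW cube. On the other hand, Perry, Pertusi and Zhao \cite{PPZ} attached to $Z$ an infinite series of symplectic manifolds, of dimensions $2(a^2+b^2+1)$ for $a,b$ coprime, as moduli spaces of stable objects in its Kuznetsov component. For $Z$ very general, double EPW sextics and cubes account for the dimensions four and six in this series (see \cite{GLZ,FGLZ2}). As far as we know, no further member has been obtained from curves. For the next one, of dimension twelve, such a construction is expected in \cite{FGLZ1}.

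Our purpose is to find all the symplectic manifolds that curves on $Z$ can produce. Let $Z$ be any smooth Gushel--Mukai fourfold, and $M$ a projective irreducible symplectic manifold. We say that $M$ \emph{arises from curves on $Z$} if there exist
\begin{itemize}
\item a smooth irreducible open subscheme $H$ of the Hilbert scheme of $Z$, parametrizing smooth connected curves, and
\item a smooth surjective morphism $\pi:H\ra M$ with rational fibers,
\end{itemize}
such that the two-form of $H$ is the pull-back of a symplectic form on $M$. Then $M$ is the space of leaves of the kernel of the two-form. It is also the MRC quotient of the closure of $H$, which is an irreducible component of the Hilbert scheme. We prove (Theorem \ref{main}) that
\begin{quote}
\emph{$M$ arises from curves on $Z$ if and only if some algebraic cycle of codimension three in $M\times Z$ maps $H^{3,1}(Z)$ onto $H^{2,0}(M)$.}
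\end{quote}
No assumption is made on the deformation type of $M$.

\medskip
This criterion has the following applications. First, every manifold of Perry, Pertusi and Zhao arises from curves on $Z$, whatever its dimension, and for every smooth $Z$ (Corollary \ref{moduli}). Second, so does every projective manifold of the same deformation type whose rational second cohomology is Hodge isometric to that of one of them (Corollary \ref{isogenous}).

The criterion is deduced from a statement in which symplectic geometry plays no role. Up to a restriction on fields of definition, every smooth quasi-projective variety, with every two-form induced from $Z$, is the base of a fibration as above (Theorem \ref{real}). It is easy to find a family of smooth curves with the correct two-form, by Kleiman's method of degeneracy loci \cite{Kl}. The difficulty is that these curves have other deformations, so that the family is not open in the Hilbert scheme. We remove them by adding curves whose incidences force the equations of the family to hold. We then return to smooth curves by linkage.

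The idea of imposing equations through incidences goes back to von Staudt. It is the basis of Mn\"ev's universality theorem \cite{Mn,LV}, and of Vakil's theorem that Hilbert schemes of smooth curves in projective spaces have arbitrary singularities \cite{Va}. Components with large MRC quotients were found in Hilbert schemes of points in \cite{FPS}. Here the ambient fourfold is fixed, and we need to keep track of the whole of $M$, of the rationality of the fibers and of the two-form.

Our curves have very large degree, $H$ is not proper, and the construction takes $M$ as an input. So we do not obtain in general the precise description of a complete Hilbert scheme that is available for conics.

\medskip\noindent {\it Notation}.

We work over $\CC$, and varieties are irreducible. $Z\subset\PP^8$ is a smooth four-dimensional intersection of the cone over $G(2,5)$ with a linear space and a quadric.

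$A=\bigoplus A_d$ is the homogeneous coordinate ring of $Z$. A \emph{form} is a homogeneous element of $A$, and a \emph{hypersurface} is the divisor in $Z$ of a non zero form of positive degree.

$R=\CC[\epsilon]/(\epsilon^2)$. A \emph{deformation} is a flat embedded deformation over $R$. Deformations, and lifts of forms to $A\otimes R$, are denoted with a tilde.

A \emph{rational fibration} is a smooth surjective morphism of smooth varieties whose fiber over each point, closed or not, is a rational variety over the residue field. Such morphisms are stable under composition, and under restriction to an open subset that meets every closed fiber.

\section{The two-form on families of curves}

\subsection{Cycles and two-forms}

We only use the following properties of $Z$.
\begin{itemize}
\item The ring $A$ is a Cohen--Macaulay domain, and $\omega_Z=\cO_Z(-2)$.
\item $H^0(Z,TZ)=0$, since $\mathrm{Aut}(Z)$ is finite \cite[Proposition 3.21]{DK1}.
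\item For $p\ne q$ one has $H^q(Z,\Omega^p_Z)=0$, except for $H^1(Z,\Omega^3_Z)$ and $H^3(Z,\Omega^1_Z)$, which are one-dimensional \cite[Lemma 4.1]{IM}.
\end{itemize}
Fix a generator $\sigma$ of $H^1(Z,\Omega^3_Z)$. Let $P$ be a smooth variety and $\xi\in CH^3(P\times Z)_\QQ$. The class of $\xi$ in $H^3(P\times Z,\Omega^3)$ has a K\"unneth component in $H^0(P,\Omega_P^2)\otimes H^3(Z,\Omega^1_Z)$. Pairing it with $\sigma$ gives
$$\phi_\xi\in H^0(P,\Omega^2_P).$$
This is linear in $\xi$ and commutes with pull-backs in $P$. For $P$ projective, it is the image of $\sigma$ under the correspondence $\xi$. When $\xi$ is the class of a flat family of curves $\cC$, we write $\phi_\cC$. For a smooth open subscheme $H$ of the Hilbert scheme and its universal curve, we write $\phi_H$. Up to a constant, this is the form considered in \cite{IM,KM}.

\begin{lemm}\label{forms}
\begin{enumerate}
\item If $\xi$ is a product of classes of codimensions one and two, then $\phi_\xi=0$.
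\item If a family of curves $\cC$ is cut out, locally over $P$, by three forms, then $\phi_\cC=0$.
\item If $F$ is a vector bundle and $L$ a line bundle on $P\times Z$, then $\phi_{c_3(F\otimes L)}=2\phi_{\ch_3(F)}$.
\end{enumerate}
\end{lemm}

\proof Classes of codimension at most two only involve the groups $H^q(Z,\Omega_Z^p)$ with $p,q\le 2$, hence with $p=q$. Their products also only involve groups with $p=q$. This proves (1). Assertion (2) follows since the question is local on $P$. Finally $c_3(F\otimes L)-2\ch_3(F)$ is a combination of products as in (1). \qed

\subsection{The field of moduli}\label{field}

Let $Y$ be the smallest closed $PGL_9$-invariant subset of $\Hilb(\PP^8)$ that is defined over $\overline\QQ$ and contains $[Z]$. It is irreducible. By Rosenlicht's theorem \cite{Ro}, a dense invariant open subset $Y^\circ\subset Y$ has a geometric quotient $Y^\circ\ra Q$, defined over $\overline\QQ$. By the minimality of $Y$, the point $[Z]$ belongs to $Y^\circ$ and lies over the generic point of $Q$. This embeds $\overline\QQ(Q)$ into $\CC$. We denote by $k\subset\CC$ its algebraic closure; this is the algebraic closure of the field of moduli of $Z$.

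The orbit of $[Z]$ is the fiber of $Y^\circ\ra Q$ over a $k$-point, so it contains a $k$-point. We fix coordinates $x^0=(x^0_0,\ldots,x^0_8)\in A_1^{\oplus 9}$ in which $Z$ is defined over $k$.

\subsection{The realization theorem}

Sections 3 and 4 are devoted to the following result.

\begin{theo}\label{real}
Let $M$ be a smooth quasi-projective variety and $\xi$ a cycle of codimension three in $M\times Z$, with integer coefficients, both defined over $k$. There exist a smooth irreducible open subscheme $H\subset\Hilb(Z)$, parametrizing smooth connected curves, and a rational fibration $\pi:H\ra M$, such that
$$\phi_H=2\pi^*\phi_\xi .$$
In particular $H$ is birational to the product of $M$ with a projective space.
\end{theo}

We will construct a tower of rational fibrations over $M$, and recognize its successive floors as open subschemes of suitable parameter spaces. For this, first order computations are enough.

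\begin{lemm}\label{open}
Let $u:P\ra X$ be a morphism from a smooth variety to a scheme of finite type. If $u$ is injective on closed points and surjective on Zariski tangent spaces, then it is an open immersion.
\end{lemm}

\proof For $p\in P$ we have $\dim T_{u(p)}X\le\dim P\le\dim_{u(p)}X$. So $X$ is smooth at $u(p)$ and $u$ is \'etale at $p$. An injective \'etale morphism is an open immersion. \qed

\begin{lemm}\label{ci}
Let $W\subset Z$ be defined by a regular sequence of forms $f_1,\ldots,f_c$, with $c\le 3$. Then $A/(f_1,\ldots,f_c)=\bigoplus_d H^0(\cO_W(d))$; in particular $W$ is connected. The homogeneous ideal of any deformation of $W$ is generated by lifts $\tilde f_1,\ldots,\tilde f_c$.
\end{lemm}

\proof The first claim holds because $A/(f_1,\ldots,f_c)$ is Cohen--Macaulay of dimension at least two. It implies that every section of $N_{W/Z}=\bigoplus\cO_W(\deg f_i)$ comes from a choice of lifts $\tilde f_i$. These lifts form a regular sequence with $R$-flat quotient. This quotient is an extension of $A/(f_1,\ldots,f_c)$ by itself, so the ideal $(\tilde f_1,\ldots,\tilde f_c)$ is saturated. \qed

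\medskip
We will also use several times that two deformations of the same scheme are equal if one contains the other.

\section{From cycles to equations}

In this section and the next one, $M$ and $\xi$ are as in Theorem \ref{real}.

\subsection{A family of smooth curves}

\begin{prop}\label{family}
There exist a rational fibration $\pi_1:M_1\ra M$ with $M_1$ quasi-projective, a flat family $\cB\subset M_1\times Z$ of smooth connected curves, an integer $d$ and a morphism
$$[G_1:\cdots:G_5]:M_1\ra\PP(A_d^{\oplus 5}),$$
all defined over $k$, with the following properties.
\begin{enumerate}
\item $\phi_\cB=-2\pi_1^*\phi_\xi$.
\item At each point of $M_1$, the forms $G_u$ define five distinct smooth hypersurfaces.
\item The family $\cB$ is the scheme defined by $G_1=\cdots=G_5=0$.
\end{enumerate}
\end{prop}

\proof Let $W\subset M\times Z$ be a subvariety of codimension three. Resolve $\cO_W$ by direct sums of line bundles. For $n$ large the $n$-th syzygy sheaf $F_n$ is locally free. Since $\ch_3(\cO_W)=[W]$, Lemma \ref{forms} gives $\phi_{\ch_3(F_n)}=(-1)^n\phi_W$. By taking direct sums we get a vector bundle $F$ on $M\times Z$, of some rank $\varrho\ge 3$, with $\phi_{\ch_3(F)}=-\phi_\xi$. After twisting by a power of $\cO_Z(1)$, we may assume that for all $m\in M$ the bundle $F_m$ on $Z$ is ample, globally generated, and has no higher cohomology.

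The spaces $\mathrm{Hom}(\cO_Z^{\oplus(\varrho-2)},F_m)$ form a vector bundle over $M$. For such a morphism, the loci of corank one and two have expected codimensions three and eight. So for each $m$, the general morphism degenerates along a smooth curve $B$ (see \cite{Kl}), which is non empty and connected since $F_m$ is ample \cite{FL}. We restrict to the open subset where the degeneracy locus is a smooth curve. These curves form a flat family, whose class is the pull-back of $c_3(F)$ by the Thom--Porteous formula. Lemma \ref{forms} gives (1).

Choose $d$ such that for all these curves, $\cI_B(d)$ is globally generated and has no higher cohomology. Five general sections of $\cI_B(d)$ have no common zero outside $B$. They generate the rank three bundle $N^\vee_{B/Z}(d)$, since at a given point of $B$ this fails in codimension three. For the same reason each of them has non zero differential along $B$, hence defines a smooth hypersurface by Bertini's theorem. Let $M_1$ be the open subset, in the bundle with fibers $\PP(H^0(\cI_B(d))^{\oplus 5})$, where the five forms generate $\cI_B(d)$ and satisfy (2). Then (3) follows from flatness and Nakayama's lemma. \qed

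\subsection{Elementary systems}

Next we describe $M_1$ by equations that only involve sums and products of unknown forms, and no constants.

Fix integers $0=\delta_0\le\delta_1\le\cdots\le\delta_r$. For $i>j$, an \emph{unknown of type $(i,j)$} is a variable with values in $A_{\delta_i-\delta_j}$. An \emph{elementary system} consists of finitely many unknowns and finitely many equations, each of one of the two kinds
$$\begin{array}{ll}
f+g=h, & \text{with } f,g,h \text{ of the same type } (i,j),\\
fg=h, & \text{with } f,g,h \text{ of types } (i,j),\ (j,l),\ (i,l).
\end{array}$$
Its solutions form an affine scheme. The torus $\TT=(\CC^*)^{r+1}$ acts on this scheme: $(\theta_0,\ldots,\theta_r)$ multiplies the unknowns of type $(i,j)$ by $\theta_i/\theta_j$.

\begin{prop}\label{system}
There exist an elementary system, a $\TT$-invariant open subscheme $S$ of its scheme of solutions, and a $\TT$-invariant rational fibration $S\ra M_1$, such that:
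\begin{enumerate}
\item no unknown takes the value zero on $S$;
\item the morphism $S\ra M_1\ra\PP(A_d^{\oplus 5})$ is given by five unknowns of the same type, that we still denote by $G_1,\ldots,G_5$.
\end{enumerate}
\end{prop}

\proof {\it Step 1. Equations with integer coefficients.}
Choose monomials $\mu$ of degree $d$ such that the $\mu(x^0)$ form a basis of $A_d$, and write $G_u=\sum_\mu c_{u\mu}\mu(x^0)$. Together with a projective embedding $y$ of $M_1$, the coefficients $c$ realize $M_1$ as a locally closed subvariety of a product $\PP^{n}\times\PP^{n'}$, defined over $k$.

Take the closure over $\overline\QQ$ of the point $[Z]\in Y(k)$, and normalize it in a finite extension of its function field over which $M_1$ is defined. We get a projective variety $T$ over $\overline\QQ$, with a generic point $t^0\in T(k)$, a flat family $\cZ\subset T\times\PP^8$ and a closed subscheme $\cM\subset T\times\PP^n\times\PP^{n'}$. Their fibers over $t^0$ are $Z$ and the closure of $M_1$. By the definition of $k$, the rational map $T\dashrightarrow Q$ is generically finite, hence \'etale at $t^0$.

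These schemes are defined over a number field, so we can regard them as projective schemes over $\QQ$. Over $\CC$, this replaces each of them by the disjoint union of its conjugates. Embed $T$ in a projective space over $\QQ$, with coordinates $t$. Then $T$, $\cZ$ and $\cM$ are defined by multihomogeneous polynomials with integer coefficients, in $t$, $(t,x)$ and $(t,y,c)$ respectively. We regard these polynomials as equations with values in $A$, whose unknowns are three tuples of scalars $t,y,c$ and a tuple of linear forms $x\in A_1^{\oplus 9}$. Each tuple is taken up to a scalar factor.

We claim that $\{t^0\}\times M_1\times\{x^0\}$ is open in the scheme of solutions. Let $(\tilde t,\tilde x)$ be a lift of $(t^0,x^0)$ to $R$ that satisfies the equations of $T$ and $\cZ$. Write $\tilde x=\gamma x^0$ with $\gamma\in PGL_9(R)$. The equations say that $\gamma(Z\otimes R)\subset\cZ_{\tilde t}$, so these two deformations of $Z$ are equal. Therefore $\tilde t$ has constant image in $Q$, and $\tilde t=t^0$. Now $\gamma$ is a vector field on $\PP^8$ tangent to $Z$. It vanishes on $Z$ because $H^0(TZ)=0$, and then on $\PP^8$ because $Z$ is irreducible and non degenerate. So $(t^0,x^0)$ is a reduced isolated solution, and the claim follows.

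\smallskip {\it Step 2. Introducing types.}
Let $\nu\ge d$ be a bound for the degree of each equation in each tuple. Take $\nu$ copies of $t$, followed by $\nu$ copies of $y$, of $c$ and of $x$. Call these tuples $a^1,\ldots,a^r$, with $r=4\nu$. Set $\delta_i=\max(0,i-3\nu)$, and give the entries of $a^i$ the type $(i,i-1)$. A \emph{path} of type $(i,j)$ is a product of one entry of each of $a^i,a^{i-1},\ldots,a^{j+1}$.

For consecutive copies of the same tuple we impose the equations
$$a^{i+1}_pa^i_q=a^{i+1}_qa^i_p .$$
Near the points that we consider, and also over $R$, they say that $a^{i+1}$ is a scalar multiple of $a^i$. This is clear for non zero tuples of scalars. For copies of $x$, the forms $a^i_0,a^i_1$ are a regular sequence. So $a^{i+1}_0=\lambda a^i_0$ for some scalar $\lambda$, and then $a^{i+1}_q=\lambda a^i_q$ for all $q$.

Multiply each equation of Step 1 by all the monomials that raise its degree in each tuple to $\nu$. This does not change the solutions, since each tuple has an entry that is not a zero divisor. Using each copy once, we write the results as integer combinations of paths of type $(r,0)$. In the same way, using the last copy of $c$ and the first $d$ copies of $x$, we define five new unknowns
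$$G_u=\sum_\mu c_{u\mu}\mu(x)$$
as sums of paths of type $(3\nu+d,3\nu-1)$.

Let $S_0\ra M_1$ be the $(\CC^*)^r$-bundle of choices of representatives $a^1,\ldots,a^r$ of $t^0,y,c,x^0$. By Step 1 and Lemma \ref{open}, it is open in the scheme of solutions of the new equations.

\smallskip {\it Step 3. Making the equations elementary.}
Replace each entry of each $a^i$ by a sum of two new unknowns of the same type, and expand. Introduce an unknown for each path of length at least two in these new unknowns, and define it from a shorter path by an equation $fg=h$. Each of the other equations can be written as
$$m_1+\cdots+m_p=m'_1+\cdots+m'_q,$$
where the terms are unknowns of the same type, possibly repeated. Adding a term to both sides, we may assume that $p,q\ge 1$. Replace this equation by
$$z_{s-1}+m_s=z_s\quad(1\le s\le p),\qquad z'_{s-1}+m'_s=z'_s\quad (1\le s\le q),$$
with new unknowns $z_s,z'_s$, where $z'_0$ is $z_0$ and $z'_q$ is $z_p$.

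The resulting system is elementary. Its scheme of solutions is the product of the previous one with an affine space, whose coordinates are the unknowns $z_0$ and one summand of each entry of the $a^i$. Fix a point of $S_0$ and choose these coordinates generically. Then the summands are non zero, hence so are the paths since $A$ is a domain. The $z_s$ and $z'_s$ are non zero, and so are the $G_u$ by Proposition \ref{family}. We can thus take for $S$ the locus, over $S_0$, where no unknown vanishes. \qed

\section{From equations to Hilbert schemes}

\subsection{Configurations}

A \emph{configuration} consists of:
\begin{itemize}
\item finitely many disjoint smooth connected curves $B_\rho\subset Z$, of pairwise distinct degrees;
\item finitely many smooth hypersurfaces $D_\alpha$, not necessarily distinct,
\end{itemize}
such that $B_\rho\subset D_\alpha$ for all $(\rho,\alpha)$ in a prescribed set. Other inclusions are allowed but are not imposed. Once this set and the Hilbert polynomials are fixed, configurations are parametrized by a locally closed subscheme of a product of Hilbert schemes and linear systems, the inclusions being imposed scheme-theoretically. We call it a \emph{scheme of configurations}.

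\begin{prop}\label{config}
There is a rational fibration $M_2\ra M_1$ such that $M_2$ is an open subscheme of a scheme of configurations. One of the universal curves over $M_2$ is the pull-back of $\cB$, and each of the others is locally cut out by three forms.
\end{prop}

\proof {\it Step 1. The hypersurfaces.}
Consider the system of Proposition \ref{system}, and fix an integer $\kappa>\delta_r$. Start from a point of $S$, and let $B_0$ be the corresponding curve of the family $\cB$. Choose forms $s_i\in A_{\kappa+\delta_i}$ for $0\le i\le r$. For each unknown $f$ of type $(i,j)$, let
$$v_f=s_i-fs_j .$$
For each equation, with $f$ of type $(i,j)$, choose a new form $w\in A_{\kappa+\delta_i}$ and let
$$(w_0,w_1,w_2,w_3)=\begin{cases}
(w,\ w+s_i,\ w+v_f,\ w+gs_j) & \text{for } f+g=h,\\
(w,\ w+s_i,\ w+fs_j,\ w+hs_l) & \text{for } fg=h.
\end{cases}$$
The differences $w_q-w_p$ are as follows:
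$$\begin{array}{c|cccccc}
pq & 01 & 02 & 03 & 12 & 13 & 23\\ \hline
f+g=h & s_i & v_f & g\,s_j & -f\,s_j & -v_g & -v_h\\
fg=h & s_i & f\,s_j & h\,s_l & -v_f & -v_h & -f\,v_g
\end{array}$$
Each entry is written as a multiple of one of the forms $s_\bullet$ or $v_\bullet$. We denote this form by $b_{pq}$.

The hypersurfaces of our configuration are those defined by the $s_i$, the $v_f$, the $w_p$ of all the equations, and the $G_u$. All these forms have degree less than $2\kappa$. They satisfy the following \emph{relations}:
\begin{align}
v_f&\in(s_i,s_j) &&\text{for each unknown $f$, of type } (i,j),\label{r1}\\
v_{G_u}&\in(s_i,G_u) &&\text{for $1\le u\le 5$, with $G_u$ of type } (i,j),\label{r2}\\
w_q&\in(w_p,b_{pq}) &&\text{for each equation and all } p<q.\label{r3}
\end{align}
We call the pair on the right the \emph{axis} of the relation. The relations \eqref{r1} of a given type share the same axis, and every other relation has an axis of its own.

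\smallskip {\it Step 2. General position.}
We claim that for any given point of $S$, a general choice of the $s_i$ and of the forms $w$ has the following properties.
\begin{enumerate}
\item[(a)] Any four of the chosen forms are a regular sequence, and so is $(G_u,s_i,s_j)$ for $i\ne j$.
\item[(b)] All our hypersurfaces are smooth. Each axis $\rho$ defines a smooth surface $X_\rho$, which does not contain $B_0$.
\item[(c)] The surfaces $X_\rho$ are pairwise distinct.
\end{enumerate}
Property (a) is clear. The syzygies of a regular sequence are generated by the Koszul syzygies, so $w,s_i,s_j,s_l$ have no syzygy of degree less than $2\kappa$. In these degrees we can therefore \emph{compare coefficients} of $w,s_i,s_j,s_l$. The same holds for any lifts of these forms to $A\otimes R$.

Apart from the $G_u$, each of our forms is general in its degree. Apart from the $(s_i,G_u)$, each axis is a general pair of forms. Since $G_u$ defines a smooth hypersurface, (b) follows from Bertini's theorem.

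For (c) it is enough, by Lemma \ref{ci}, to compare the ideals generated by the axes. The ideals $(s_i,G_u)$ are the only ones with non zero elements of degree less than $\kappa$, and they differ from each other in degree $d$. The ideals $(s_i,s_j)$ are distinct by (a). The surface of an axis $(w_p,b_{pq})$ lies in the hypersurface $w_p=0$, which is general with respect to any axis not attached to the same equation.

It remains to compare the six axes of one equation. The ideal $(w_p,b_{pq})$ contains $w_p$ and $w_q$, and it is enough to see that it contains no third form $w_m$. If it did, comparing coefficients of $w$ would show that $w_m-w_p$ is a multiple of $b_{pq}$. But since $f,g,h$ are non zero, the table shows that the three differences involving $w_p$, seen as vectors of coefficients of $s_i,s_j,s_l$, are pairwise independent over $A$. This proves (c).

\smallskip {\it Step 3. The variety $M_2$.}
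Let $\TT$ multiply $s_i$, and each $w$ chosen in $A_{\kappa+\delta_i}$ for an equation with $f$ of type $(i,j)$, by $\theta_i$. This does not change the hypersurfaces, so it preserves the open conditions (a), (b), (c). Fix non zero linear functionals $\ell_i$ on $A_{\kappa+\delta_i}$. Let $P$ be the variety of all the choices above that satisfy (a), (b), (c) and $\ell_i(s_i)=1$ for all $i$. It is open in the product of $S$ with an affine space. By Step 2 and $\TT$-invariance it maps onto $M_1$. So $P\ra M_1$ is a rational fibration.

For each axis $\rho$ choose a curve $B_\rho\in|\cO_{X_\rho}(e_\rho)|$. Here the integers $e_\rho\ge 2\kappa$ are fixed so that $B_0$ and the $B_\rho$ have pairwise distinct degrees. Over any point of $P$, general such curves are smooth, connected, and disjoint from each other and from $B_0$. Indeed we can choose them one after the other, so that $B_\rho$ meets each of the other surfaces in a finite set, and avoids the finitely many points where $X_\rho$ meets $B_0$ or a curve already chosen.

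Let $M_2$ be the resulting open subset in a product of projective bundles over $P$. We prescribe that $B_0$ lies in the five hypersurfaces $G_u=0$, and that for each relation with axis $\rho$, the curve $B_\rho$ lies in the hypersurfaces of the three forms that occur in the relation. This defines a morphism from $M_2$ to a scheme of configurations.

This morphism is injective. The hypersurfaces determine the normalized forms $s_i$. They then determine each unknown $f$, by comparing coefficients in $v_f$, and each $w$, by the condition $w_1-w_0=s_i$.

\smallskip {\it Step 4. Deformations.}
By Lemma \ref{open}, it remains to prove that every deformation of one of our configurations comes from an $R$-point of $M_2$.

We first observe that \emph{the relations persist}. Let $b\in(a,a')$ be a relation with axis $\rho$, and let $\tilde a,\tilde a',\tilde b$ be equations of the deformed hypersurfaces. By Lemma \ref{ci}, the ideal of $\tilde B_\rho$ is generated by a form of degree $e_\rho$ and by the ideal $J$ of a deformation of $X_\rho$. For degree reasons $\tilde a,\tilde a',\tilde b$ belong to $J$. By Nakayama's lemma $J=(\tilde a,\tilde a')$. Hence $\tilde b\in(\tilde a,\tilde a')$, and $\tilde B_\rho$ is cut out on the surface $\tilde a=\tilde a'=0$ by a form of degree $e_\rho$.

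Normalize $\tilde s_i$ by $\ell_i(\tilde s_i)=1$. By \eqref{r1} we can rescale $\tilde v_f$ so that $\tilde v_f=\tilde s_i-\tilde f\tilde s_j$, for a unique lift $\tilde f$ of $f$. We check that these lifts satisfy the equations of the system.

Fix an equation. Using \eqref{r3} for $pq=01,02,03$, we can rescale the $\tilde w_p$ so that
$$\tilde w_1=\tilde w_0+\tilde s_i,\qquad \tilde w_2=\tilde w_0+\beta\,\tilde b_{02},\qquad \tilde w_3=\tilde w_0+\gamma\,\tilde b_{03}$$
for some $\beta,\gamma\in A\otimes R$. Comparing coefficients of $\tilde w_0$, the other three relations say that $\tilde w_q-\tilde w_p$ is a multiple of $\tilde b_{pq}$. For the equation $f+g=h$, they read
$$\beta\tilde v_f-\tilde s_i\in(\tilde s_j),\qquad \gamma\tilde s_j-\tilde s_i\in(\tilde v_g),\qquad \gamma\tilde s_j-\beta\tilde v_f\in(\tilde v_h).$$
This gives successively $\beta=1$, $\gamma=\tilde g$ and $\tilde f+\tilde g=\tilde h$. For the equation $fg=h$, they read
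$$\beta\tilde s_j-\tilde s_i\in(\tilde v_f),\qquad \gamma\tilde s_l-\tilde s_i\in(\tilde v_h),\qquad \gamma\tilde s_l-\beta\tilde s_j\in(\tilde v_g).$$
This gives $\beta=\tilde f$, $\gamma=\tilde h$ and $\tilde f\tilde g=\tilde h$.

Since $S$ is open in the scheme of solutions, we have obtained an $R$-point of $S$. With the $\tilde s_i$, the $\tilde w_0$ and the $\tilde B_\rho$, it defines an $R$-point of $M_2$. This point induces the given deformation, except perhaps for the hypersurfaces $G_u=0$ and the curve $B_0$.

Let $G'_u$ be an equation of the given deformation of the hypersurface $G_u=0$, and $\tilde G_u$ the lift of the unknown $G_u$ found above. By \eqref{r2} we have $\tilde G_u\tilde s_j\in(\tilde s_i,G'_u)$. The sequence $(G'_u,\tilde s_i,\tilde s_j)$ is regular by (a), so $\tilde G_u\in(\tilde s_i,G'_u)$. Since $d<\kappa$, the forms $\tilde G_u$ and $G'_u$ differ by a unit of $R$. In particular all the $\tilde G_u$ vanish on the given deformation $\tilde B_0$. By Proposition \ref{family}(3), they cut out the deformation of $B_0$ induced by our $R$-point. So these two deformations of $B_0$ are equal. \qed

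\subsection{Nodal curves}

We now replace each hypersurface of the configuration by a curve, attached to the curves $B_\rho$ at nodes that cannot be smoothed. From now on $B_0$ is counted among the $B_\rho$.

\begin{prop}\label{nodal}
There is a rational fibration $M_3\ra M_2$ such that $M_3$ is an open subscheme of $\Hilb(Z)$ parametrizing nodal curves, and $\phi_{M_3}$ is the pull-back of $\phi_\cB$.
\end{prop}

\proof Let $D_\alpha$ be defined by the form $f_\alpha$ of degree $d_\alpha$. Let $B^\alpha$ be the union of the curves that are prescribed to lie in $D_\alpha$. Fix an integer $e$ larger than all the $d_\alpha$, and let $n_\alpha=e\deg B^\alpha$. Fix integers $e_\alpha>\max(e,n_\alpha)$ such that the numbers $10\,d_\alpha e\,e_\alpha$ are pairwise distinct and larger than the degrees of the $B_\rho$.

Given a configuration in $M_2$, choose surfaces
$$Y_\alpha=\{f_\alpha=g_\alpha=0\}\in|\cO_{D_\alpha}(e)|.$$
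For a general choice they are smooth, pairwise distinct, and contain no $B_\rho$. Moreover $g_\alpha$ cuts on $B^\alpha$ a reduced set $\Sigma_\alpha$ of $n_\alpha$ points, which is disjoint from $Y_\beta$ for $\beta\ne\alpha$.

A set of $n$ points imposes independent conditions on forms of degree at least $n-1$, and its ideal is generated in degree at most $n$. So the curves
$$\Gamma_\alpha=\{f_\alpha=g_\alpha=h_\alpha=0\}\in|\cO_{Y_\alpha}(e_\alpha)|$$
that contain $\Sigma_\alpha$ form a linear system of constant dimension, with base scheme $\Sigma_\alpha$. Its general member is smooth and connected. Choosing these curves one after the other as in Step 3 above, we see that general ones are pairwise disjoint, and that $\Gamma_\alpha$ meets $\bigcup B_\rho$ only along $\Sigma_\alpha$. Then
$$C=\bigcup_\rho B_\rho\ \cup\ \bigcup_\alpha\Gamma_\alpha$$
is a nodal curve, with nodes at the points of the sets $\Sigma_\alpha$.

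Let $M_3$ be the variety of such choices. It is an open subset in a tower of projective bundles over $M_2$, and it maps onto $M_2$. The components of $C$ and their intersections form flat families, so we get a morphism $M_3\ra\Hilb(Z)$. It is injective: the components of $C$ are distinguished by their degrees, and $\Gamma_\alpha$ determines $D_\alpha$ and $Y_\alpha$ because $d_\alpha<e<e_\alpha$.

\smallskip\noindent {\it Claim}. No deformation of $C$ smooths a node.

\smallskip
Fix $\alpha$, and drop it from the notation for $\Gamma,\Sigma,f,g,h$. The bundle $N_{C/Z|\Gamma}$ is the sheaf of rational sections of $N_{\Gamma/Z}$ with at most simple poles along $\Sigma$, the polar parts being in the direction of $B^\alpha$. A deformation of $C$ smooths the node $p\in\Sigma$ if and only if the corresponding section has a pole at $p$ (see \cite{HH} or \cite[Lemma 2.6]{GHS}). Now
$$N_{\Gamma/Z}=\cO_\Gamma(d_\alpha)\oplus\cO_\Gamma(e)\oplus\cO_\Gamma(e_\alpha).$$
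The projection to the middle factor is given by $dg$, which does not vanish on the tangent line to $B^\alpha$ at $p$. So a pole at $p$ would give a section of $\cO_\Gamma(e)(\Sigma)$ that is not a section of $\cO_\Gamma(e)$. But $\Sigma$ imposes independent conditions on
$$\omega_\Gamma(-e)=\cO_\Gamma(d_\alpha+e_\alpha-2),$$
so $h^0(\cO_\Gamma(e)(\Sigma))=h^0(\cO_\Gamma(e))$ by Riemann--Roch. This proves the claim.

\smallskip
A deformation of $C$ is therefore a union of deformations $\tilde B_\rho$ and $\tilde\Gamma_\alpha$ of its components, such that $\tilde\Sigma=\tilde B^\alpha\cap\tilde\Gamma$ is a deformation of $\Sigma$. By Lemma \ref{ci}, $\tilde\Gamma$ is defined by lifts $\tilde f,\tilde g,\tilde h$. The divisor of $\tilde g$ on $\tilde B^\alpha$ is a deformation of $\Sigma$ containing $\tilde\Sigma$, so it is equal to $\tilde\Sigma$. Since $\tilde f$ vanishes on $\tilde\Sigma$, the quotient $\tilde f/\tilde g$ is a regular section of $\cO_{\tilde B^\alpha}(d_\alpha-e)$. It is zero because $d_\alpha<e$.

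So $\tilde B^\alpha$ lies in the hypersurface $\tilde f=0$. As this holds for all $\alpha$, we get a deformation of the configuration, that is, an $R$-point of $M_2$. The forms $\tilde g_\alpha$ and $\tilde h_\alpha$ lift it to an $R$-point of $M_3$, which induces the given deformation of $C$. By Lemma \ref{open}, $M_3$ is open in $\Hilb(Z)$.

Finally, all the components of $C$ other than $B_0$ are cut out by three forms. By Lemma \ref{forms} they do not contribute to the two-form. \qed

\subsection{Smooth curves}

The last step uses linkage \cite{PS,Kle}. Let $W\subset Z$ be a complete intersection curve, and $C\subset W$ a Cohen--Macaulay curve. The linked curve $C'\subset W$ is defined by the ideal
$$\mathcal{H}om(\cO_C,\cO_W)=\omega_C\otimes\omega_W^{-1}.$$
It is Cohen--Macaulay, and the curve linked to $C'$ is $C$. Since $\mathcal{E}xt^i_{\cO_W}(\cO_C,\cO_W)=0$ for $i>0$, linkage transforms flat families of pairs $C\subset W$ into flat families, and commutes with base change.

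\begin{prop}\label{link}
There is a rational fibration $H\ra M_3$ such that $H$ is an open subscheme of $\Hilb(Z)$ parametrizing smooth connected curves, and $\phi_H$ is the pull-back of $-\phi_{M_3}$.
\end{prop}

\proof Choose $e\ge 2$ such that for every curve $C$ of $M_3$ and every $n\ge e-1$, the sheaf $\cI_C(n)$ is globally generated and has no higher cohomology. Consider the Grassmann bundle over $M_3$ of three-dimensional subspaces $V\subset H^0(\cI_C(e))$. Let $H$ be the open subset where $V$ defines a curve $W$, and the linked curve $C'$ is smooth and connected.

We check that $H$ maps onto $M_3$. The differentials of the sections of $\cI_C(e)$ span a space of dimension three at a smooth point of $C$, and of dimension two at a node. Two vectors in a three-dimensional space are dependent in codimension two. So two general sections have independent differentials along $C$, and by Bertini's theorem they define a smooth surface. On this surface, the linear system cut out by $H^0(\cI_C(e))$ residually to $C$ is very ample, since $\cI_C(e-1)$ is globally generated. Its general member is smooth and connected, as required.

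Consider the morphism $H\ra\Hilb(Z)$ defined by $C'$. Since $\omega_W=\cO_W(3e-2)$, there is an exact sequence
$$0\ra\omega_C(2-2e)\ra\cO_W(e)\ra\cO_{C'}(e)\ra 0 .$$
The first term has no sections, since $H^1(\cO_C(2e-2))=0$. The map $H^1(\omega_C(2-2e))\ra H^1(\cO_W(e))$ is injective, since it is dual to the surjective restriction map $H^0(\cO_W(2e-2))\ra H^0(\cO_C(2e-2))$. With Lemma \ref{ci} we get
\begin{equation}\label{sections}
H^0(\cO_{C'}(e))=H^0(\cO_W(e))=A_e/V .
\end{equation}
Hence $C'$ determines $V$, and then $W$ and $C$. So our morphism is injective.

Let $\tilde C'$ be a deformation of $C'$, and $f\in V$. The restriction of $f$ to $\tilde C'$ is $\epsilon$ times a section of $\cO_{C'}(e)$. By \eqref{sections} this section comes from a form $f'$, and $f-\epsilon f'$ vanishes on $\tilde C'$. Thus $V$ lifts to a module of equations $\tilde V$, which defines a deformation $\tilde W$ containing $\tilde C'$. The curve linked to $\tilde C'$ in $\tilde W$ is a deformation $\tilde C$ of $C$, hence an $R$-point of $M_3$. Then $(\tilde C,\tilde V)$ is an $R$-point of $H$ that maps to $\tilde C'$. By Lemma \ref{open}, $H$ is open in $\Hilb(Z)$.

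Since $[C']=[W]-[C]$, the last assertion follows from Lemma \ref{forms}. \qed

\medskip\noindent {\it Proof of Theorem \ref{real}}. Let $\pi$ be the composition of the rational fibrations
$$H\ra M_3\ra M_2\ra M_1\ra M .$$
By Propositions \ref{nodal} and \ref{link}, $\phi_H$ is the pull-back of $-\phi_\cB$. By Proposition \ref{family}, this is $2\pi^*\phi_\xi$. \qed

\section{Symplectic manifolds attached to $Z$}

\subsection{The criterion}

For symplectic manifolds, the condition on the field of definition is automatic.

\begin{lemm}\label{descent}
Let $M$ be a projective irreducible symplectic manifold, and $\xi$ a cycle of codimension three in $M\times Z$ with $\phi_\xi\ne 0$. Then $M$ is isomorphic to a variety $M'$ defined over $k$, and there is a cycle $\xi'$ in $M'\times Z$, defined over $k$, with $\phi_{\xi'}\neq 0$.
\end{lemm}

\proof We spread out $M$ and $\xi$ over $k$. We get a smooth variety $U$, a smooth projective morphism $\cM\ra U$ and a cycle $\Xi$ in $\cM\times Z$, all defined over $k$, whose fiber over some complex point of $U$ is $(M,\xi)$. All the complex fibers of $\cM\ra U$ are irreducible symplectic.

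The cycle $\Xi$ sends $\sigma$ to a class in $H^2(\cM,\CC)$. Its restrictions to the fibers are of type $(2,0)$, and they form a flat section of the local system of second cohomology groups. This section is non zero at one point, hence everywhere. So the period map of the family is locally constant. By the local Torelli theorem \cite{Be}, the family is locally trivial in the analytic topology. Since $U(\CC)$ is connected, all the fibers are isomorphic to $M$. We take for $(M',\xi')$ the fiber over a point of $U(k)$. \qed

\begin{theo}\label{main}
Let $Z$ be any smooth Gushel--Mukai fourfold, and $M$ a projective irreducible symplectic manifold. The following conditions are equivalent.
\begin{enumerate}
\item There exist a smooth irreducible open subscheme $H\subset\Hilb(Z)$, parametrizing smooth connected curves, and a rational fibration $H\ra M$, such that $\phi_H$ is the pull-back of a symplectic form.
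\item There exist a flat family $\cC$ of curves in $Z$ over a smooth variety $P$, and a dominant morphism $P\ra M$, such that $\phi_\cC$ is the pull-back of a symplectic form.
\item Some cycle $\xi\in CH^3(M\times Z)_\QQ$ maps $H^{3,1}(Z)$ onto $H^{2,0}(M)$.
\end{enumerate}
\end{theo}

\proof Clearly (1) implies (2). Assume (2), and let $\omega$ be the symplectic form. Choose a smooth locally closed subvariety $P'\subset P$ that is finite and \'etale, of some degree $n$, over a dense open subset $M^\circ\subset M$. Push $\cC_{|P'}$ forward to $M^\circ\times Z$, and let $\xi$ be the closure of this cycle in $M\times Z$. Over $M^\circ$, the form $\phi_\xi$ is the trace of the restriction of $\phi_\cC$ to $P'$, that is, $n\omega$. This proves (3).

Assume (3). Clearing denominators and applying Lemma \ref{descent}, we may suppose that $\xi$ has integer coefficients, and that $M$ and $\xi$ are defined over $k$. The form $2\phi_\xi$ is non zero, hence symplectic. Theorem \ref{real} gives (1). \qed

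\medskip
In (1), the kernel of $\phi_H$ is at every point the tangent space to the fiber, so $M$ is its space of leaves. Since the fibers are rational and $M$ is not uniruled, $M$ is also the MRC quotient of the closure of $H$.

\subsection{Moduli spaces of stable objects}

Let $\mathcal{K}u(Z)$ be the Kuznetsov component of the derived category of $Z$, and $\widetilde H$ its Mukai lattice. This is a Hodge structure of weight two, and $\widetilde H^{2,0}$ is identified with $\CC\sigma$. Let $v\in\widetilde H$ be a primitive Hodge class with $v^2\ge 0$. Let $\tau$ be a stability condition in the component $\mathrm{Stab}^\dagger(\mathcal{K}u(Z))$ of \cite{PPZ}, generic with respect to $v$.

By \cite[Theorem 1.5]{PPZ}, the moduli space $M_\tau(v)$ of $\tau$-stable objects of class $v$ is a projective irreducible symplectic manifold of $K3^{[n]}$-type, with $2n=v^2+2$. Moreover the Mukai homomorphism, defined by a quasi-universal family $\cE$, is a Hodge isometry from $v^\perp$ (or $v^\perp/\mathbb{Z}v$ if $v^2=0$) onto $H^2(M_\tau(v),\mathbb{Z})$. For every $Z$ and all coprime $a,b$, there is such a class with $v^2=2(a^2+b^2)$.

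\begin{coro}\label{moduli}
For every smooth Gushel--Mukai fourfold $Z$ and all $v,\tau$ as above, $M_\tau(v)$ arises from curves on $Z$.
\end{coro}

\proof The product of $\sigma$ with a class of type $(p,p)$ on $Z$ vanishes for $p>0$. So the Todd class of $Z$ does not contribute to the image of $\sigma$ under the Mukai homomorphism, and this image is a multiple of $\phi_{\ch_3(\cE)}$. As it spans $H^{2,0}(M_\tau(v))$, the cycle $\ch_3(\cE)$ satisfies condition (3) of Theorem \ref{main}. \qed

\begin{coro}\label{isogenous}
Let $M$ be a projective manifold of $K3^{[n]}$-type. Suppose that $H^2(M,\QQ)$ is Hodge isometric to $H^2(M_\tau(v),\QQ)$, for some $v,\tau$ as above with $v^2=2n-2$. Then $M$ arises from curves on $Z$.
\end{coro}

\proof By Markman's theorem \cite[Theorem 1.1]{Ma}, a rational Hodge isometry between the second cohomology groups of two projective manifolds of $K3^{[n]}$-type is induced by an algebraic correspondence. Composing this correspondence with $\ch_3(\cE)$, we get a cycle that satisfies condition (3). \qed

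\medskip\noindent {\it Remarks.}

1. Smooth cubic fourfolds have the three properties listed in Section 2.1, with $\omega_Z=\cO_Z(-3)$. The proofs of Theorems \ref{real} and \ref{main} apply to them after changing the degree, the index and the dimension of the ambient space.

2. Condition (3) implies that the rational transcendental Hodge structures of $H^2(M)$ and $H^4(Z)(1)$ are isomorphic, since both are simple. The converse is a case of the Hodge conjecture for $M\times Z$, which we do not prove. By Theorem \ref{main}, an isomorphism between these Hodge structures is induced by some algebraic cycle exactly when $M$ arises from curves on $Z$.

\medskip\noindent {\it Question}. What is the smallest degree of the curves from which $M_\tau(v)$ arises? The first case to consider is that of the twelve-dimensional moduli spaces.

\end{document}
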